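\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dbb}{\overline\partial_b}
\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ass}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title[An elementary proof of torus equivariant Szeg\H{o} kernel asymptotics]
{An elementary proof of the torus equivariant Szeg\H{o} kernel asymptotics on strongly pseudoconvex CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herrmann, Hsiao and Li proved that the weighted torus equivariant Szeg\H{o} kernels of a compact strongly pseudoconvex CR manifold have full asymptotic expansions. We give a short proof which uses no microlocal analysis and no earlier expansion of a Szeg\H{o} or Bergman kernel.
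\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}\label{s-intro}

Suppose that a torus $T^d$ acts on a compact strongly pseudoconvex CR manifold $(X,T^{1,0}X)$, where $\dim X=2n+1\geq3$. Irregular Sasakian manifolds are the motivating examples. Herrmann, Hsiao and Li~\cite{HHL18} summed the Szeg\H{o} kernels of the weight spaces of CR functions against a cut-off. They obtained a full expansion for a smooth cut-off (Theorem~\ref{t-main}) and the leading term for a sharp one (Theorem~\ref{t-sharp}). In this note we prove both results by writing down an explicit function and computing its coefficients in an orthonormal basis of $L^2(X)$.

We begin with the setting. Let $T_1,\ldots,T_d$ be the vector fields which generate the actions of the $d$ circle factors of $T^d=\{(e^{i\theta_1},\ldots,e^{i\theta_d})\}$.

\begin{ass}\label{a-main}
The action preserves $T^{1,0}X$, and for some $\mu=(\mu_1,\ldots,\mu_d)\in\R^d$ the vector field $T=\mu_1T_1+\cdots+\mu_dT_d$ satisfies
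\[\C TX=T^{1,0}X\oplus T^{0,1}X\oplus\C T.\]
\end{ass}

In~\cite{HHL18} the $\mu_j$ are also required to be linearly independent over $\mathbb Q$. We will not need this.

Define the real $1$-form $\omega_0$ by $\omega_0(T)=-1$ and $\omega_0=0$ on $T^{1,0}X\oplus T^{0,1}X$. The Levi form
\begin{equation}\label{e-levi}
\mathcal L(U,\ol V)=-\frac1{2i}\,d\omega_0(U,\ol V)=\frac1{2i}\,\omega_0([U,\ol V]),\qquad U,V\in C^\infty(X,T^{1,0}X),
\end{equation}
is taken to be positive definite. Choose a torus invariant Riemannian metric whose Hermitian extension $\langle\,\cdot\,|\,\cdot\,\rangle$ makes the splitting in Assumption~\ref{a-main} orthogonal and gives $T$ length one. It determines a volume form $dv_X$, an inner product $(\,\cdot\,|\,\cdot\,)$ on $L^2(X)$, and the product $\det\mathcal L_x>0$ of the eigenvalues of $\mathcal L_x$.

A function $u$ has weight $p\in\Z^d$ if $u((e^{i\theta_1},\ldots,e^{i\theta_d})\circ x)=e^{i(p_1\theta_1+\cdots+p_d\theta_d)}u(x)$. Let $H^0_{b,p}(X)$ consist of the $u\in L^2(X)$ of weight $p$ with $\dbb u=0$, and let $S_p(y,x)$ be the kernel of the orthogonal projection onto this space. For $\tau\in C^\infty_0(]0,+\infty[)$ and real $k>0$ set
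\begin{equation}\label{e-def}
S_{k,\tau}(y,x)=\sum_{p\in\Z^d}\tau\Big(\frac{\mu\cdot p}{k}\Big)S_p(y,x),\qquad S_{k,\tau}(x)=S_{k,\tau}(x,x).
\end{equation}
We will see in Section~\ref{s-kohn} that this is a finite sum of smooth functions.

\begin{theorem}[{\cite[Theorem 1.2]{HHL18}}]\label{t-main}
There are $b_0,b_1,\ldots\in C^\infty(X)$, with $b_0(x)=\frac12\pi^{-n-1}\det\mathcal L_x$, which have the following property. Given $\tau\in C^\infty_0(]0,+\infty[)$, put
\begin{equation}\label{e-aj}
a_j(x)=b_j(x)\int t^{n-j}\tau(t)\,dt.
\end{equation}
Then for all $N,\ell\in\N_0$ there is $C_{N,\ell}>0$ such that, for all $k\geq1$,
\begin{equation}\label{e-main}
\Big\Vert S_{k,\tau}(x)-\sum^N_{j=0}a_j(x)k^{n+1-j}\Big\Vert_{C^\ell(X)}\leq C_{N,\ell}\,k^{n-N}.
\end{equation}
\end{theorem}

In particular $a_0(x)=(2\pi)^{-n-1}\det\mathcal L_x\int(2t)^n\tau(t)\,dt$. The arXiv version of~\cite{HHL18} prints $\abs{\tau}^2$ in this integral, which should be $\tau$ because \eqref{e-def} is linear in $\tau$. The square is correct if the cut-off is applied on both sides of the projection, as in~\cite{HHL17}. That version is Theorem~\ref{t-main} for the function $\abs\tau^2$.

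The second result concerns the sharp cut-off
\[S_k(x)=\sum_{p\in\Z^d,\ 0\leq\mu\cdot p\leq k}S_p(x,x).\]

\begin{theorem}[{\cite[Theorem 1.3]{HHL18}}]\label{t-sharp}
Uniformly in $x\in X$,
\[\lim_{k\to+\infty}k^{-n-1}S_k(x)=\frac{\det\mathcal L_x}{2\pi^{n+1}(n+1)}.\]
\end{theorem}

The proofs known to us all rest on Fourier integral operators with complex phase. In~\cite{HHL18} the semi-classical Szeg\H{o} kernel expansion of~\cite{HHL17} is applied to the product of $X$ with a projective manifold, and the result is divided by the Bergman kernel expansion of that manifold. Theorem~\ref{t-sharp}, in pointwise form, takes an additional scaling argument on the Heisenberg group. Theorem~\ref{t-main} also follows from the much more general results on Toeplitz operators of Herrmann, Hsiao, Marinescu and Shen~\cite{HHMS23}, and the form \eqref{e-aj} of the coefficients is due to Chang, Herrmann and Hsiao~\cite{CHH25}. The most direct deduction, and the closest to ours, is that of Palmieri and Shen~\cite{PS26}, who build on~\cite{CHH25}. They write the Szeg\H{o} kernel with a phase which is linear along the flow of $T$, and then take a Fourier transform along the flow. Their inputs are the theorem of Boutet de Monvel and Sj\"ostrand~\cite{BS76}, the Melin--Sj\"ostrand equivalence of phases, and the closed range of $\dbb$, which for $n=1$ comes from an embedding theorem.

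We also use the Fourier transform along the flow, but none of these inputs. We quote only the basic spectral theory of an elliptic differential operator, an interpolation inequality for $C^\ell$ norms, and the local coordinates of Baouendi, Rothschild and Treves. The proof is the same for all $n\geq1$ and has three steps.
\begin{enumerate}
\item An integration by parts shows that the Kohn Laplacian has a spectral gap at large positive frequencies of $T$ (Lemma~\ref{l-gap}). This is the classical computation of Bochner--Kodaira and Kohn; see~\cite{FK72}.
\item A recursion gives a polynomial which almost reproduces the value of a holomorphic function at one point (Lemma~\ref{l-rep}). This is a one-point version of the perturbation of the Bargmann--Fock model by Hezari, Kelleher, Seto and Xu~\cite{HKSX}, with a simpler remainder estimate.
\item Integrating these polynomials over the frequency gives a local CR function concentrated at $x$. We compare it with $S_{k,\tau}(\cdot,x)$ one eigenfunction at a time (Proposition~\ref{p-approx}).
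\end{enumerate}
For line bundles, the plan of combining a local construction with an $L^2$ estimate goes back to Tian~\cite{Ti90} and to Berman, Berndtsson and Sj\"ostrand~\cite{BBS08}. Our contribution is the third step, which carries out this plan on $X$ itself. It takes place in a single chart, so the global behavior of the orbits of $T$ plays no role.

\section{Preliminaries}\label{s-prelim}

\subsection{Notations and standard facts}\label{s-facts}

We write $\N_0=\{0,1,2,\ldots\}$, $\norm{\cdot}$ for the norm of $L^2(X)$, and $dz$ for Lebesgue measure on $\C^n$. The constants denoted by $C$ or implied by $O(\cdot)$ may depend on the geometric data, on $\tau$, and on orders of expansion, differentiation or decay. They never depend on $k$, on a frequency $\lambda$, on an eigenfunction, or on a point. The three quoted facts are as follows.

\smallskip
\noindent\textbf{(F1)} (See~\cite[Chapter III]{LM89}.) Let $\Delta\geq1$ be a formally self-adjoint elliptic differential operator of order two on $X$. Then $L^2(X)$ has an orthonormal basis of smooth eigenfunctions $e_j$ of $\Delta$, with eigenvalues $E_j\to+\infty$, and the expansion of a smooth function in this basis converges uniformly. The Sobolev embedding $H^{n+1+\ell}(X)\subset C^\ell(X)$ gives $\norm{e_j}^2_{C^\ell}\leq CE_j^{n+1+\ell}$ and $\sum_jE_j^{-n-1}<\infty$. Hence
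\begin{equation}\label{e-sum}
\sum_jE_j^{-(2n+2+\ell)}\norm{e_j}^2_{C^\ell}<\infty,\qquad\ell\in\N_0.
\end{equation}

\noindent\textbf{(F2)} (See~\cite[Part II, Section 2.2]{Ha82}.) For $f\in C^\infty(X)$ we have $\norm f^2_{C^\ell}\leq C\norm f_{C^0}\norm f_{C^{2\ell}}$, with $C$ independent of $f$.

\smallskip
\noindent\textbf{(F3)} (See~\cite{BRT85}, or the short proof in~\cite[Section 2.3]{PS26}.) Near any point of $X$ there are coordinates $(z,\theta)\in\C^n\times\R$ and a smooth real function $\varphi(z)$ such that $T=\partial_\theta$ and $T^{1,0}X$ is spanned by
\[Z_a=\frac{\partial}{\partial z_a}+\frac i2\frac{\partial\varphi}{\partial z_a}\frac\partial{\partial\theta},\qquad a=1,\ldots,n.\]

\subsection{The Kohn Laplacian and the torus action}\label{s-kohn}

Let $L_1,\ldots,L_n$ be a local frame of $T^{0,1}X$ with $2\mathcal L(\ol L_a,L_b)=\delta_{ab}$. The formal adjoint $L_a^*$ with respect to $dv_X$ is $-\ol L_a$ plus a function. The expression $\abs{\dbb u}^2:=\sum_a\abs{L_au}^2$ is independent of the frame, so $\Box_b:=\sum_aL_a^*L_a$ is globally defined, and $(\Box_bu\,|\,u)=\int_X\abs{\dbb u}^2dv_X$. The operator
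\[\Delta=1+\Box_b-T^2\]
is elliptic by Assumption~\ref{a-main}. Since the torus preserves $T^{1,0}X$, $T$, $\mathcal L$ and $dv_X$, this operator satisfies the hypotheses of (F1) and commutes with the torus action. We split each eigenspace into weight spaces, and so choose the basis in (F1) such that each $e_j$ has a weight $p(j)\in\Z^d$. With $\lambda_j=\mu\cdot p(j)$ we get
\[-iTe_j=\lambda_je_j,\qquad\Box_be_j=\nu_je_j,\qquad E_j=1+\nu_j+\lambda_j^2,\qquad\text{where }\nu_j=\int_X\abs{\dbb e_j}^2dv_X.\]
Let $J=\{j;\,\nu_j=0\}$ be the set of indices for which $e_j$ is CR. A square integrable CR function is annihilated by $\Box_b$, hence is orthogonal to $e_j$ for $j\notin J$. So the $e_j$ with $j\in J$ and $p(j)=p$ form a basis of $H^0_{b,p}(X)$, and
\begin{equation}\label{e-basis}
S_{k,\tau}(y,x)=\sum_{j\in J}\tau\Big(\frac{\lambda_j}k\Big)e_j(y)\ol{e_j(x)},\qquad
S_k(x)=\sum_{j\in J,\ 0\leq\lambda_j\leq k}\abs{e_j(x)}^2.
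\end{equation}
For $k\geq1$, only terms with $E_j\leq Ck^2$ occur. Thus the sums are finite, and \eqref{e-sum} gives the rough bound
\begin{equation}\label{e-rough}
\norm{S_{k,\tau}(x)}_{C^\ell}\leq Ck^{4n+4+2\ell},\qquad k\geq1.
\end{equation}

\begin{lemma}\label{l-gap}
There is a constant $C_0$ such that $2\nu_j\geq\lambda_j-C_0$ for all $j\notin J$.
\end{lemma}

\begin{proof}
We drop the index $j$. For smooth functions $v_1,\ldots,v_n$ with compact support in the domain of a frame $L_1,\ldots,L_n$, expanding the squares gives
\begin{equation}\label{e-bk}
\sum_{a<b}\norm{L_av_b-L_bv_a}^2+\Big\Vert\sum_aL_a^*v_a\Big\Vert^2=A^2+\sum_{a,b}\big([L_b,L_a^*]v_a\,\big|\,v_b\big),
\end{equation}
where $A^2=\sum_{a,b}\norm{L_av_b}^2$. By \eqref{e-levi}, $[\ol L_a,L_b]+i\delta_{ab}T$ is a section of $T^{1,0}X\oplus T^{0,1}X$. Therefore
\begin{equation}\label{e-comm}
[L_b,L_a^*]=-i\delta_{ab}T+\sum_c\big(\alpha_{abc}L_c+L_c^*\circ\beta_{abc}\big)+\gamma_{ab}
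\end{equation}
with smooth functions $\alpha_{abc}$, $\beta_{abc}$, $\gamma_{ab}$.

Take $v_a=\rho L_ae$, where $\rho$ is a fixed real cut-off function. Since $[L_a,L_b]$ and $[T,L_a]$ are sections of $T^{0,1}X$, each of the functions
\[v_a,\qquad L_av_b-L_bv_a,\qquad-iTv_a-\lambda v_a,\qquad\sum_aL_a^*v_a-\nu\rho e\]
is a combination of $L_1e,\ldots,L_ne$ with fixed compactly supported coefficients. So each has norm $O(\sqrt\nu)$, and \eqref{e-bk} and \eqref{e-comm} yield
\[A^2+\lambda\int_X\rho^2\abs{\dbb e}^2dv_X\leq2\nu^2\norm{\rho e}^2+CA\sqrt\nu+C\nu.\]
We remove $A$ by means of $CA\sqrt\nu\leq A^2+C^2\nu$, and sum over finitely many $\rho$ with $\sum\rho^2=1$. The result is $\lambda\nu\leq2\nu^2+C_0\nu$, and we divide by $\nu>0$.
\end{proof}

\subsection{Local coordinates}\label{s-coord}

In the coordinates of (F3), the functions $z_1,\ldots,z_n$ and
\[w=\theta+\tfrac i2\varphi(z)\]
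are CR, and $2\mathcal L(Z_a,\ol Z_b)=\partial^2\varphi/\partial z_a\partial\ol z_b$. By invariance, $dv_X=m(z)\,dz\,d\theta$ with $m>0$.

Cover $X$ by finitely many open sets $V$, each relatively compact in such a chart. Given $x\in V$, translate the coordinates so that $x=0$, and write
\[\varphi(z)=\operatorname{Re}q(z)+\abs{Hz}^2+O(\abs z^3).\]
Here $q$ is a holomorphic polynomial of degree at most two with $q(0)\in\R$, and $H$ is a positive Hermitian matrix. Both depend smoothly on $x$. Replacing $z$, $\theta$, $\varphi$ by $Hz$, $\theta+\frac12\operatorname{Im}q$, $\varphi-\operatorname{Re}q$ changes $w$ to the CR function $w-\frac i2q$, so it preserves the form (F3).

We obtain a number $\delta>0$ and, for each $x\in V$, a chart centered at $x$,
\[D=B\times\,]-\delta,\delta[\,,\qquad B=\{z\in\C^n;\,\abs z<\delta\},\]
in which
\begin{equation}\label{e-normal}
\varphi(z)=\abs z^2+\psi(z),\qquad\psi(z)=O(\abs z^3),\qquad\abs{\psi(z)}\leq\tfrac14\abs z^2.
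\end{equation}
The charts and the functions $\varphi$, $m$, $1/m$ depend smoothly on $x\in V$, and each of their derivatives is bounded uniformly in $x$. At the origin $Z_a=\partial/\partial z_a$. If $G$ is the matrix $(\langle Z_a\,|\,Z_b\rangle)$ there, then $m(0)=2^n\det G$ and $\det\mathcal L_x=2^{-n}/\det G$. Hence
\begin{equation}\label{e-m0}
1/m(0)=\det\mathcal L_x.
\end{equation}

\section{Local approximation of the Szeg\H{o} kernel}\label{s-approx}

Throughout this section we fix $x\in V$ and $N\in\N_0$, and use the chart $D$ centered at $x$.

\subsection{A reproducing polynomial}\label{s-poly}

Let $d\gamma=\pi^{-n}e^{-\abs\zeta^2}d\zeta$ on $\C^n$. For a polynomial $Q$ in $\zeta$ and $\ol\zeta$ put
\[\Pi Q=\sum_{\alpha\in\N_0^n}\frac{\zeta^\alpha}{\alpha!}\int_{\C^n}Q\,\ol\zeta^\alpha\,d\gamma.\]
The rotations $\zeta\mapsto e^{is}\zeta$ show that, for $\abs\alpha>\deg Q$, the function $Q\ol\zeta^\alpha$ has integral zero over every sphere centered at $0$. So the sum is finite, and $\Pi Q$ is the orthogonal projection of $Q$ onto the holomorphic polynomials in $L^2(d\gamma)$.

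Under the substitution $z=h\zeta$, $h=\lambda^{-1/2}$, the measure $e^{-\lambda\varphi}m\,dz$ becomes $\pi^nm(0)\lambda^{-n}\,W\,d\gamma$, where
\[W(h,\zeta)=e^{-h^{-2}\psi(h\zeta)}\,\frac{m(h\zeta)}{m(0)},\qquad\abs{h\zeta}<\delta.\]
In terms of the real Hessian $\psi''$ we have $h^{-2}\psi(h\zeta)=\int_0^1(1-s)\,\psi''(sh\zeta)[\zeta,\zeta]\,ds$. Hence $W$ is smooth across $h=0$, and by \eqref{e-normal}
\begin{equation}\label{e-W}
\abs{\partial_h^rW(h,\zeta)}\leq C(1+\abs\zeta)^{3r}e^{\abs\zeta^2/4},\qquad r\in\N_0.
\end{equation}
The Taylor coefficients $W_r=\frac1{r!}\partial^r_hW|_{h=0}$ are polynomials in $\zeta$ and $\ol\zeta$, and $W_0=1$. Define holomorphic polynomials $P_r$ by
\begin{equation}\label{e-rec}
P_0=1,\qquad P_r=-\Pi\big(W_1P_{r-1}+W_2P_{r-2}+\cdots+W_rP_0\big),\quad r\geq1.
\end{equation}
This says that $\Pi\big((\sum h^rP_r)(\sum h^rW_r)\big)=1$ as a formal power series in $h$. The coefficients of $P_r$ are polynomials in the Taylor coefficients of $\psi$ and $m/m(0)$ at $0$, so they are smooth bounded functions of $x\in V$. For $\lambda>0$ put
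\begin{equation}\label{e-K}
K_\lambda(z)=\frac{\lambda^n}{\pi^nm(0)}\sum_{r=0}^{2N}\lambda^{-r/2}P_r(\sqrt\lambda\,z).
\end{equation}
Since $W(-h,-\zeta)=W(h,\zeta)$ and $\Pi$ preserves parity, induction gives $P_r(-\zeta)=(-1)^rP_r(\zeta)$. Thus $P_r(0)=0$ for odd $r$, and
\begin{equation}\label{e-K0}
K_\lambda(0)=2\pi\sum_{j=0}^Nb_j(x)\lambda^{n-j},\qquad b_j(x):=\frac{P_{2j}(0)}{2\pi^{n+1}m(0)}.
\end{equation}

\begin{lemma}\label{l-rep}
Let $\lambda\geq1$, and let $g$ be holomorphic on $B$ with $\abs g\leq e^{\lambda\varphi/2}$. Then, uniformly in $g$,
\[\int_BK_\lambda\,\ol g\,e^{-\lambda\varphi}m\,dz=\ol{g(0)}+O(\lambda^{-N}).\]
\end{lemma}

\begin{proof}
Put $h=\lambda^{-1/2}$, $P=\sum_{r\leq2N}h^rP_r$ and $g_h(\zeta)=g(h\zeta)$. The integral equals
\[\int_{\abs\zeta<\delta/h}PW\,\ol{g_h}\,d\gamma,\]
and $\abs{g_h(\zeta)}\leq e^{5\abs\zeta^2/8}$ by \eqref{e-normal}. We make three replacements in it.

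First, replace $PW$ by its Taylor polynomial $Q$ of order $2N$ in $h$. By \eqref{e-W} we have $\abs{PW-Q}\leq Ch^{2N+1}e^{\abs\zeta^2/3}$. Since $\frac13+\frac58<1$, the error is $O(h^{2N+1})$. As a polynomial in $\zeta$ and $\ol\zeta$, $Q$ has bounded coefficients and degree at most some $\kappa=\kappa(N)$. By \eqref{e-rec}, $\Pi Q=1$.

Second, replace $g_h$ by its Taylor polynomial $\tilde g$ of degree $\kappa$ at $0$. There is no error, because the higher terms contribute zero on every sphere. The coefficients of $\tilde g$ are $O(1)$ by the Cauchy estimates on $\{\abs\zeta<\delta\}$.

Third, extend the integral to $\C^n$. The integrand $Q\ol{\tilde g}$ is a polynomial with bounded degree and coefficients, so the error is a Gaussian tail, which is $O(h^{2N})$. We are left with
\[\int_{\C^n}Q\,\ol{\tilde g}\,d\gamma=\int_{\C^n}(\Pi Q)\,\ol{\tilde g}\,d\gamma=\int_{\C^n}\ol{\tilde g}\,d\gamma=\ol{g(0)}.\qedhere\]
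\end{proof}

\subsection{Comparison with the Szeg\H{o} kernel}\label{s-compare}

For $k\geq1$ define, on $B\times\R$,
\begin{equation}\label{e-u}
u_k(z,\theta)=\frac1{2\pi}\int_0^\infty\tau\Big(\frac\lambda k\Big)K_\lambda(z)\,e^{i\lambda w}\,d\lambda,\qquad w=\theta+\tfrac i2\varphi(z).
\end{equation}
This function is holomorphic in $(z,w)$, hence CR. By \eqref{e-K} it is a finite linear combination, with bounded coefficients, of the functions
\[k^{n+1-r/2}(\sqrt k\,z)^\alpha F_{r,\alpha}(kw),\qquad F_{r,\alpha}(\xi)=\int_0^\infty\tau(t)\,t^{n+(\abs\alpha-r)/2}e^{it\xi}\,dt.\]
Integration by parts shows that $F_{r,\alpha}$ and its derivatives decrease faster than any power of $\abs\xi$ on $\{\operatorname{Im}\xi\geq0\}$. By \eqref{e-normal}, $\operatorname{Im}w\geq0$ and $4\abs w\geq\abs\theta+\abs z^2$. So for every multi-index $\beta$ and every $M\in\N_0$,
\begin{equation}\label{e-decay}
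\abs{\partial^\beta u_k(z,\theta)}\leq Ck^{n+1+\abs\beta}\big(1+k\abs\theta+k\abs z^2\big)^{-M}\quad\text{on }B\times\R.
\end{equation}
Fix $\chi\in C^\infty_0(B\times\,]-\delta,\delta[)$ equal to $1$ near the origin. We regard $\chi u_k$ as a smooth function on $X$ supported in $D$.

\begin{proposition}\label{p-approx}
For all $k\geq1$ and $y\in X$,
\[\abs{(\chi u_k)(y)-S_{k,\tau}(y,x)}\leq Ck^{(9n+9-N)/2}.\]
\end{proposition}

\begin{proof}
Both terms are bounded for bounded $k$, so we may assume that $k$ is large. By \eqref{e-basis}, their difference is $\sum_jc_je_j(y)$, where
\[c_j=(\chi u_k\,|\,e_j)-\mathbf 1_J(j)\,\tau\Big(\frac{\lambda_j}k\Big)\ol{e_j(x)}\]
and $\mathbf 1_J$ is the indicator function of $J$. Put $M_j=\norm{e_j}_{C^0}$. We claim that
\begin{equation}\label{e-c1}
\abs{c_j}\leq Ck^{-N}M_j\quad\text{for all }j.
\end{equation}
On $D$ we have $e_j=f_j(z)e^{i\lambda_j\theta}$ with $\abs{f_j}\leq M_j$. By \eqref{e-decay}, the integral of $\abs{(1-\chi)u_k}$ over $B\times\R$ is $O(k^{-N})$. Fourier inversion in $\theta$ therefore gives
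\begin{equation}\label{e-fourier}
\begin{split}
(\chi u_k\,|\,e_j)&=\int_B\Big(\int_\R u_k\,e^{-i\lambda_j\theta}d\theta\Big)\ol{f_j}\,m\,dz+O(k^{-N}M_j)\\
&=\tau\Big(\frac{\lambda_j}k\Big)\int_BK_{\lambda_j}\,\ol{f_j}\,e^{-\lambda_j\varphi/2}\,m\,dz+O(k^{-N}M_j),
\end{split}
\end{equation}
where the main term is zero if $\tau(\lambda_j/k)=0$. This proves \eqref{e-c1} for such $j$.

For the other $j$ we have $\lambda_j\geq k/C$, and there are two cases. If $j\in J$, then $e_je^{-i\lambda_jw}=f_je^{\lambda_j\varphi/2}$ is CR and independent of $\theta$, hence holomorphic in $z$. Its value at $0$ is $e_j(x)$. Lemma~\ref{l-rep}, applied to $g=f_je^{\lambda_j\varphi/2}/M_j$, shows that the last integral in \eqref{e-fourier} is $\ol{e_j(x)}+O(k^{-N}M_j)$, as required. If $j\notin J$, then $\nu_j\geq1$ by Lemma~\ref{l-gap}. As $u_k$ is CR, $\Box_b(\chi u_k)$ is supported in the support of $d\chi$, where it is $O(k^{-N})$ by \eqref{e-decay}. So
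\[\abs{c_j}=\nu_j^{-1}\abs{(\Box_b(\chi u_k)\,|\,e_j)}\leq Ck^{-N}M_j,\]
and \eqref{e-c1} is proved.

It remains to sum over $j$. Put $s=2n+2$. We also have
\begin{equation}\label{e-c2}
\abs{c_j}\leq Ck^{n+1+4s}E_j^{-2s}M_j.
\end{equation}
For the first term of $c_j$ this follows from $(\chi u_k\,|\,e_j)=E_j^{-2s}(\Delta^{2s}(\chi u_k)\,|\,e_j)$ and \eqref{e-decay}. The second term is $O(M_j)$ and vanishes unless $E_j\leq Ck^2$. The geometric mean of \eqref{e-c1} and \eqref{e-c2} gives
\[\sum_j\abs{c_j}M_j\leq Ck^{(9n+9-N)/2}\sum_jE_j^{-s}M_j^2,\]
and the last sum is finite by \eqref{e-sum}.
\end{proof}

\section{Proofs of Theorem~\ref{t-main} and Theorem~\ref{t-sharp}}\label{s-proofs}

\begin{proof}[Proof of Theorem~\ref{t-main}]
On each set $V$ define $b_j$ by \eqref{e-K0} and $a_j$ by \eqref{e-aj}. The $b_j$ are smooth, bounded, and independent of $N$ and $\tau$. By \eqref{e-m0}, $b_0=\frac12\pi^{-n-1}\det\mathcal L_x$. From \eqref{e-K0} and \eqref{e-u},
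\[(\chi u_k)(x)=u_k(0,0)=\sum_{j=0}^Na_j(x)k^{n+1-j}.\]
Let $R_N(x)$ be $S_{k,\tau}(x)$ minus this sum. Given $N$, Proposition~\ref{p-approx} shows that $R_{N'}=O(k^{n-N})$ for a sufficiently large $N'>N$. Also
\begin{equation}\label{e-tail}
R_N-R_{N'}=\sum_{N<j\leq N'}a_jk^{n+1-j}=O(k^{n-N}).
\end{equation}
Hence $R_N=O(k^{n-N})$ uniformly on $V$, for every $N$. The coefficients of an asymptotic expansion are unique. Applying this to one nonzero $\tau\geq0$, we see that the $b_j$ agree on the overlaps of the sets $V$. Thus $b_j\in C^\infty(X)$, and \eqref{e-main} holds for $\ell=0$.

Now let $\ell$ be arbitrary. By \eqref{e-rough}, $\norm{R_{N'}}_{C^{2\ell}}\leq Ck^{4n+4+4\ell}$, and this exponent does not depend on $N'$. So (F2) gives
\[\norm{R_{N'}}^2_{C^\ell}\leq Ck^{n-N'}k^{4n+4+4\ell}\leq Ck^{2(n-N)}\]
for $N'$ large enough. Since \eqref{e-tail} holds in $C^\ell(X)$, we obtain \eqref{e-main}.
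\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-sharp}]
All terms $\abs{e_j(x)}^2$ in \eqref{e-basis} are nonnegative, so inequalities between cut-offs give inequalities between the sums. Take $\sigma\in C^\infty_0(]0,+\infty[)$ with $\sigma\geq0$ and $\sigma=1$ on $[\frac12,1]$. Theorem~\ref{t-main} gives $S_k-S_{k/2}\leq S_{k,\sigma}\leq Ck^{n+1}$ for $k\geq1$, while $S_k\leq S_1\leq C$ for $k\leq1$. Summing over $k,k/2,k/4,\ldots$, we get
\begin{equation}\label{e-upper}
S_k(x)\leq C(1+k^{n+1}),\qquad k>0.
\end{equation}
Let $0<\varepsilon<1$. Choose real $\tau_\pm\in C^\infty_0(]0,+\infty[)$ with
\[\tau_-\leq\mathbf 1_{]\varepsilon,1]}\leq\tau_+,\qquad\Big|\int t^n\tau_\pm(t)\,dt-\frac1{n+1}\Big|\leq\varepsilon.\]
Then $S_{k,\tau_-}\leq S_k-S_{\varepsilon k}\leq S_{k,\tau_+}$. By Theorem~\ref{t-main} and \eqref{e-upper},
\[\limsup_{k\to+\infty}\ \sup_{x\in X}\Big|k^{-n-1}S_k(x)-\frac{b_0(x)}{n+1}\Big|\leq\varepsilon\norm{b_0}_{C^0}+C\varepsilon^{n+1},\]
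where $C$ is the constant in \eqref{e-upper}. Since $\varepsilon$ is arbitrary, the left side is zero.
\end{proof}

\end{document}
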